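\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\m{\mathbb}
\def\mc{\mathcal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Surfaces of non-positive signature with\\ canonical map of degree at least $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the canonical maps of degree at least $4$ of minimal surfaces
with $K^2\leq 8\chi,$ apart from a bounded family and from surfaces with a fibration of bounded genus.
There are two types, modelled on the product of two hyperelliptic curves and on the symmetric square
of a hyperelliptic curve. No assumption is made on the base locus or on the monodromy.
We also show that every number in $[4,8]$ is a limit of slopes $K^2/\chi$ of surfaces with
canonical map of degree $4.$

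\noindent 2020 MSC: 14J29, 14E20.
\end{abstract}

\section{Introduction}

Throughout, $S$ is a smooth minimal surface of general type, $\phi$ is its canonical map
and $\Sigma$ is the image of $\phi.$ When $\Sigma$ is a surface we write $d$ for the degree of $\phi.$
The starting point is a theorem of Beauville.

\begin{theorem}[\cite{Be}]\label{Beauville}
Suppose that $\Sigma$ is a surface. Then $d\leq 36,$ and $p_g(\Sigma)$ equals $0$ or $p_g(S).$
\end{theorem}

Large degrees do occur, for instance $d=16$ with $q=2$ \cite{Ri1} and $d=36$ \cite{LY,Ri2},
but only in a bounded family: Xiao \cite{Xi} proved that $d\leq 8$ if $p_g>132.$
This leads to the problem of explaining why $\phi$ fails to be birational when $p_g$ is large.
For curves the explanation is a hyperelliptic involution, and for the bicanonical map of a surface
it is a fibration of genus $2$ \cite{Bo}. For the canonical map, the cases $\dim\Sigma=1$
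and $d\geq 5$ are explained by a fibration of bounded genus \cite{Be,Re,Xi}, and the case $d=2$ by
an involution. This leaves $d=3$ and $d=4.$

For $d=4$ a fibration of bounded genus need not exist, as products of hyperelliptic curves show.
The classification results that we know in this degree assume that $\phi$ is a Galois morphism
onto a very special surface: a surface of minimal degree for Gallego and Purnaprajna \cite{GP1,GP2},
and $\m P^2$ or a Hirzebruch surface for Doroth\'ee and Gallego \cite{DG}.
For odd $d,$ Mendes Lopes, Pardini and Pignatelli \cite{MPP} treat the case where $\Sigma$ is ruled by
lines and the general canonical curve is smooth. We refer to \cite{MP} for a survey.

Here we treat $d\geq 4$ for surfaces of non-positive signature, that is $K^2\leq 8\chi,$ and slightly beyond.
We assume nothing on $\Sigma,$ on the monodromy of $\phi$ or on the base locus of $|K_S|.$
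Put $k=\m C(\Sigma).$ We say that $\phi$ is {\em standard} if $p_g(\Sigma)=0$ and one of the following holds.
\begin{description}
\item{(a)} There are double coverings $Y_1,Y_2$ of $\Sigma$ with $p_g(Y_1)=p_g(Y_2)=0$ such that
$S$ is birational over $\Sigma$ to $Y_1\times_\Sigma Y_2.$
\item{(b)} There are double coverings $Y\to T\to\Sigma$ with $p_g(Y)=p_g(T)$ such that
$S$ is birational over $\Sigma$ to $(Y\times_TY^\sigma)/\sigma,$ where $\sigma$ is the involution of $T$ over $\Sigma.$
Explicitly, if $k'=\m C(T)$ and $\m C(Y)=k'(\sqrt f),$ then $\m C(S)$ is the subfield of the biquadratic extension
$k'(\sqrt f,\sqrt{\sigma f})$ fixed by the lift of $\sigma$ which exchanges the two roots.
\end{description}
Type (b) is the bigonal construction of \cite{Do}, applied to surfaces.
The product of two hyperelliptic curves is of type (a), and the symmetric square of a hyperelliptic curve
of genus at least $3$ is of type (b).

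\begin{theorem}\label{main}
There are constants $\varepsilon>0,$ $g_0$ and $p_0$ with the following property.
Suppose that $p_g(S)\geq p_0,$ that $S$ has no fibration of genus at most $g_0,$ and that $\phi$
has degree $d\geq 4.$ Then $d=4$ and the following are equivalent:
\begin{description}
\item{{\rm (1)}} $K_S^2\leq(8+\varepsilon)\chi(\mc O_S);$
\item{{\rm (2)}} $\phi$ is standard;
\item{{\rm (3)}} $S$ has an involution which acts trivially on $H^0(S,K_S).$
\end{description}
\end{theorem}

In particular, under (1) the monodromy group of $\phi$ is $\m Z_2^2$ or dihedral of order $8;$
the groups $\m Z_4,$ $A_4$ and $S_4$ do not occur. The constants are not made explicit.
We do not settle the case $d=3,$ nor whether the hypotheses of the theorem can hold with
$K^2>(8+\varepsilon)\chi.$

The hypothesis on fibrations is needed. It forces $K^2/\chi$ to be asymptotically at least $8$
(see (\ref{lower}) below), whereas in general we have the following.

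\begin{theorem}\label{slopes}
Every real number in $[4,8]$ is the limit of $K^2/\chi$ along a sequence of surfaces with $d=4$ and $\chi\to\infty.$
\end{theorem}

Limits below $4$ are excluded by $K^2\geq 4(p_g-2).$ The problem of finding these limits was posed
by Fallucca and Pignatelli \cite{FP}, who obtained countably many values in $[20/3,8].$
Our examples, like theirs, are product-quotient surfaces.

The main implication is (1)$\Rightarrow$(2), and it goes as follows. Let $H$ be the hyperplane class
on a resolution of $\Sigma.$ Condition (1) makes the canonical class of this resolution and the base locus
of $|K_S|$ negligible in comparison with $H.$ A canonical form $\omega$ has trace zero over $\Sigma.$
After at most a quadratic extension there are two functions $z_1,z_2,$ unique up to affine changes,
with $\Tr(z_i\omega)=\Tr(z_i^2\omega)=0.$ If $\Tr(z_1^3\omega)\neq 0,$ then $z_2$ has so few poles
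that a multiple of $z_2\omega$ is holomorphic, which is impossible. Hence these traces vanish too,
and then $z_1$ and $z_2$ satisfy quadratic equations.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective. The invariants $p_g,q$ of a singular surface are those of a resolution.
A fibration is a morphism onto a curve with connected fibres, and its genus is that of a general fibre.
We write $\equiv$ for linear equivalence and $\rho$ for the Picard number.
We use freely the Bogomolov--Miyaoka--Yau inequality $K_S^2\leq 9\chi(\mc O_S).$

\section{Small divisors}\label{small}

We consider sequences of pairs $(Z_j,H_j),$ where $Z_j$ is a smooth surface, $|H_j|$ is base point free
and $h_j:=H_j^2\to\infty.$ The index $j$ is omitted, the symbol $o(\,\cdot\,)$ refers to $j\to\infty,$ and
assertions are meant for $j$ large. We write $K=K_Z.$ For a real numerical class $D$ put
$$\|D\|^2=\frac{2(HD)^2}{h}-D^2.$$
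By the Hodge Index Theorem this is a Euclidean norm, with $\|H\|^2=h$ and $|DD'|\leq\|D\|\,\|D'\|.$
Notice that
\begin{equation}\label{nef}
\|P\|\leq\sqrt{2/h}\ HP\qquad\text{if $P$ is nef.}
\end{equation}
We call $D$ {\em small} if $\|D\|^2=o(h).$ Equivalently, $HD=o(h)$ and $D^2\geq-o(h).$
Let $\pi:Z'\to Z$ be generically finite of bounded degree, and give $Z'$ the divisor $\pi^*H.$
Then $\pi^*$ multiplies $\|\cdot\|^2$ by $\deg\pi$ and $\pi_*$ is its adjoint, so both preserve smallness.

We will use the condition
\begin{description}
\item{(P)} for each fixed $\delta>0,$ the class $K+\delta H$ is pseudo-effective for $j$ large.
\end{description}
It implies $KH\geq-o(h).$ If $K+\delta H$ is pseudo-effective and negative on an irreducible curve $e,$
then $e^2<0$ and $Ke<0,$ so $e$ is a $(-1)$-curve with $He<1/\delta.$

\begin{lemma}\label{invariants}
Suppose that {\rm (P)} holds and $KH=o(h).$ Then $p_g(Z)$ and $q(Z)$ are $o(h).$
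If moreover $Z$ has no $(-1)$-curve $e$ with $He=0,$ then $K$ is small.
\end{lemma}

\begin{proof}
Let $C\in|H|$ be general. Since $(K-H)H<0,$ the space $H^0(K)$ injects into $H^0(C,K|_C),$ so $p_g\leq|KH|+1=o(h).$
If $\chi(\mc O_Z)\geq 0,$ then $q\leq p_g+1.$ Otherwise $Z$ is ruled over a curve of genus $q.$
By (P) a general fibre $f$ satisfies $Hf\geq 2/\delta,$ and the Hurwitz formula for $C$ gives
$h+KH\geq(2/\delta)(2q-2).$ As $\delta$ is arbitrary, $q=o(h).$

For the last assertion fix $\delta>0,$ and contract $(-1)$-curves on which $K+\delta H$ is negative
until we reach a surface $Z_0$ where $K_0+\delta H_0$ is nef. Here $H_0$ is the image of $H,$ and it is nef.
In terms of total transforms,
$$K=K_0+\sum e_i,\qquad H=H_0-\sum m_ie_i,\qquad 1\leq m_i<1/\delta.$$
The bound $m_i\geq 1$ follows by induction: each contracted curve is either a $(-1)$-curve of $Z$ or
passes through the image of a previous one.

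Put $m=\sum m_i,$ so that $H_0^2\leq h+m/\delta.$ For fixed $0<\eta\leq\delta/2$ the class $K_0+\eta H_0$ is pseudo-effective, hence
$$KH=K_0H_0+m\geq m-\eta(h+m/\delta)\geq m/2-\eta h.$$
As $\eta$ is arbitrary, $m=o(h).$ Now $(K_0+\delta H_0)^2\geq 0$ gives
$$K^2\geq K_0^2-m\geq-\delta^2h-o(h).$$
This holds for every $\delta,$ so $K$ is small.
\end{proof}

\begin{lemma}\label{tools}
Suppose that {\rm (P)} holds and $K$ is small.
\begin{description}
\item{{\rm (i)}} A reduced curve $\Gamma$ with $H\Gamma=o(h)$ is small.
\item{{\rm (ii)}} Let $\tau:T\to Z$ be the canonical resolution of a normal irreducible double covering whose
branch curve $B$ satisfies $HB=o(h).$ Then $(T,\tau^*H)$ satisfies {\rm (P)} and $K_T$ is small.
\item{{\rm (iii)}} Fix $c>0.$ If $A$ is a divisor and $A-cH-s$ is pseudo-effective for some small class $s,$
then $h^0(K+A)>0.$
\end{description}
\end{lemma}

\begin{proof}
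By Lemma \ref{invariants} and Noether's formula, $\chi(\mc O_Z)=o(h)$ and
$$\rho(Z)\leq h^{1,1}(Z)=10\chi(\mc O_Z)-K^2+2q(Z)=o(h).$$

(i) The components of $\Gamma$ of $H$-degree zero are numerically independent. So $\Gamma$ has
$n\leq\rho(Z)+H\Gamma=o(h)$ components. By adjunction $\Gamma^2+K\Gamma\geq-2n.$ Thus
$\|\Gamma\|^2\leq o(h)+\|K\|\,\|\Gamma\|,$ and $\Gamma$ is small.

(ii) Condition (P) holds on $T$ because $K_T-\tau^*K$ is effective. By (i), $B$ is small.
By \cite[V.22]{BHPV}, $K_T$ differs from $\tau^*(K+B/2)$ by a divisor contracted by $\tau,$
and there are integers $k_i\geq 1$ such that
\begin{align*}
K_T^2&=2(K+B/2)^2-2\sum(k_i-1)^2,\\
\chi(\mc O_T)&=2\chi(\mc O_Z)+\frac18B(B+2K)-\frac12\sum k_i(k_i-1).
\end{align*}
In particular $K_T\tau^*H=o(h),$ so $\chi(\mc O_T)=o(h)$ by Lemma \ref{invariants}. Therefore
$\sum(k_i-1)^2\leq\sum k_i(k_i-1)=o(h),$ and $K_T^2=o(h).$

(iii) The class $cH+s$ has positive square and positive degree, so $A$ is big.
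Let $A=P+N$ be its Zariski decomposition. By (\ref{nef}), both $Ps$ and $PK$ are $o(1)\,PH.$ Hence
$$(PH)^2/h\geq P^2=PA\geq(c-o(1))\,PH.$$
Since $PH>0,$ we get $PH\geq(c-o(1))h$ and then $P(P+K)\geq(c^2-o(1))h.$

Let $N'=N-\lfloor N\rfloor=\sum\theta_iN_i,$ with $0\leq\theta_i<1.$ There are at most $\rho(Z)$ curves $N_i,$
and they satisfy $N_i^2<0$ and $PN_i=0.$ So
$$N'(N'+K)\geq\sum\theta_i(N_i^2+KN_i)\geq-2\rho(Z).$$
The divisor $A-\lfloor N\rfloor=P+N'$ has positive degree, thus $h^2(K+A-\lfloor N\rfloor)=0.$ By Riemann--Roch,
$$h^0(K+A)\geq h^0(K+A-\lfloor N\rfloor)\geq\chi(\mc O_Z)+\frac12P(P+K)-\rho(Z)>0.\qedhere$$
\end{proof}

\section{The proof}

Consider a sequence of surfaces $S$ with $d\geq 4,$ along which $p_g$ and the least genus of a fibration
both tend to infinity (the latter is $\infty$ if there is no fibration). We prove that, far enough in the sequence:
\begin{description}
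\item[$\cdot$] $d=4$ (Step 1);
\item[$\cdot$] if $K_S^2\leq(8+o(1))\chi(\mc O_S),$ then $\phi$ is standard (Steps 2 to 5);
\item[$\cdot$] (2) implies (3), and (3) implies $K_S^2\leq(8+o(1))\chi(\mc O_S)$ (Step 6).
\end{description}
This gives Theorem \ref{main}. Indeed, if (1)$\Rightarrow$(2) failed for $\varepsilon=1/j$ and $g_0=p_0=j$ for every $j,$
the counterexamples would contradict the second assertion. Once $\varepsilon$ is fixed, the other two
assertions give the rest after increasing $g_0$ and $p_0.$

Let $Z$ be the minimal resolution of the normalization of $\Sigma,$ and let $H$ be the pullback of a hyperplane.
Then $h=H^2\geq p_g(S)-2,$ and $Z$ has no $(-1)$-curve of $H$-degree zero.
Choose a sequence of blow-ups $\mu:X\to S$ such that $\phi$ induces a morphism $\pi:X\to Z.$ Write $K=K_Z,$ $M=\pi^*H$ and
$$\mu^*K_S\equiv M+D,\qquad K_X\equiv\mu^*K_S+E,$$
where $D$ is the fixed part of $|\mu^*K_S|$ and $E\geq 0$ is exceptional.
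We write $K_S$ also for $\mu^*K_S.$ By the definition of the canonical map,
\begin{equation}\label{complete}
H^0(X,M)=\pi^*H^0(Z,H).
\end{equation}
Moreover
\begin{equation}\label{defect}
K_S^2=dh+MD+K_SD,\qquad MD\geq 0,\qquad K_SD\geq 0.
\end{equation}

\noindent{\bf Step 1}\\
We show that $(Z,H)$ satisfies (P). This is the adjunction argument for surfaces of small degree, cf. \cite{Re,Xi}.

Fix $\delta>0$ and suppose that $K+\delta H$ is not pseudo-effective along a subsequence.
Contracting $(-1)$-curves on which it is negative, we reach either $\m P^2,$ with the image of $H$ of degree
less than $3/\delta,$ or a ruled surface whose general fibre $f$ has $Hf<2/\delta.$
The first case is impossible because $h\to\infty.$ In the second case, (\ref{nef}) on $(X,M)$ gives
$$K_S\,\pi^*f\leq\frac{2(K_SM)(M\pi^*f)}{M^2}\leq\frac{4K_S^2}{\delta h}\leq\frac{36(p_g+1)}{\delta(p_g-2)}.$$
Let $F\subset S$ be the image of a component of $\pi^*f.$ It moves in a pencil, $K_SF$ is bounded, and
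$F^2\leq(K_SF)^2/K_S^2<1.$ So the pencil has no base points and is a fibration of bounded genus, a contradiction.

A general $C\in|H|$ maps birationally onto a non-degenerate curve of degree $h$ in $\m P^r,$ where $r=p_g(S)-2.$
By (P), its genus satisfies $2g-2=h+KH\geq h-o(h).$ Clifford's Theorem and Riemann--Roch give
$$r\leq\max(h/2,\,h-g)\leq h/2+o(h).$$
Hence
\begin{equation}\label{lower}
K_S^2\geq dh\geq(2d-o(1))\,p_g(S).
\end{equation}
Since $K_S^2\leq 9(p_g+1),$ we conclude that $d=4.$\\

\noindent{\bf Step 2}\\
From here until the end of Step 5 we assume $K_S^2\leq(8+o(1))\chi(\mc O_S).$
Then (\ref{defect}) and (\ref{lower}) give
$$h=(2+o(1))\,r,\qquad MD=o(h),\qquad K_SD=o(h).$$
By Castelnuovo's bound \cite[III.2]{ACGH},
$$g\leq\sum_{i\geq 1}\max\bigl(0,\,h-1-i(r-1)\bigr)=h/2+o(h).$$
So $KH=o(h).$ By Lemma \ref{invariants}, $K$ is small and $p_g(Z)=o(h).$ Thus $p_g(Z)=0,$ by Theorem \ref{Beauville}.

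Let $\Phi:=\pi_*(D+E).$ We claim that
\begin{equation}\label{Phi}
\Phi\leq\Phi'\quad\text{for some small divisor $\Phi'.$}
\end{equation}
First, $D$ is small, because $D^2=K_SD-MD.$ To deal with $E,$ write $E=\sum E_i,$ where the $E_i$ are the total transforms
of the exceptional curves of the blow-ups, and
$$M\equiv\mu^*M_S-G,\qquad G=\sum n_iE_i,\qquad n_i=ME_i\geq 0,$$
where $M_S$ is the moving part of $|K_S|.$ Then $G\leq D$ and
$$ME=\sum n_i\leq\sum n_i^2=MG\leq MD=o(h).$$
Hence the reduced curve $\Gamma$ which supports $\pi_*E$ is small, by Lemma \ref{tools} (i).

It remains to bound the multiplicities of $E.$ The class $K+H$ is nef, because it is pseudo-effective and there is no
$(-1)$-curve of $H$-degree zero. Let $R\equiv K_X-\pi^*K$ be the ramification divisor. We have
$$R+G-E\equiv\mu^*(K_S+M_S)-\pi^*(K+H).$$
So $R+G-E$ is non-positive on every curve contracted by $\mu,$ and its image $\mu_*R$ is effective.
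By the Negativity Lemma \cite[Lemma 3.39]{KM}, a divisor with these two properties is effective.
Thus $E\leq R+G\leq R+D.$ All the coefficients of $\pi_*R$ are at most $3,$ so $\pi_*E\leq 3\Gamma+\pi_*D.$
This proves (\ref{Phi}), with $\Phi'=2\pi_*D+3\Gamma.$\\

\noindent{\bf Step 3}\\
The sheaf of algebras $\mc A=\pi_*\mc O_X$ is locally free of rank $4.$
Let $\omega$ be a section of $K_X-\pi^*H$ with divisor $D+E,$ and put $L=H-K.$
The trace of $2$-forms defines a map
$$\lambda:\mc A\longrightarrow\mc O_Z(-L),\qquad\lambda(z)=\Tr(z\omega).$$
We have $\lambda(1)=0,$ because $LH>0.$

Outside finitely many points of $Z$ the map $\pi$ is finite, and duality gives $\pi_*\mc O_X(K_X)\cong\mc A^\vee(K).$
Under this isomorphism, the map $\mc A\to\mc A^\vee(-L)$ defined by the symmetric form $\lambda(zw)$ is
multiplication by $\omega.$ So the determinant of this form has divisor $\pi_*(D+E)=\Phi.$

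Let $\mc W\subset\mc A$ be the subsheaf where both $\Tr z$ and $\lambda(z)$ vanish.
It is reflexive of rank $2,$ hence locally free. Consider the quadratic form
$$Q:\mc W\longrightarrow\mc O_Z(-L),\qquad Q(z)=\lambda(z^2).$$
At the generic point of a curve of $Z,$ take a basis $1,w_1,w_2,y$ of $\mc A$ with $w_1,w_2$ a basis of $\mc W.$
The matrix of $\lambda(zw)$ has first row $(0,0,0,\lambda(y)),$ so its determinant is $-\lambda(y)^2\det Q.$
Therefore $Q$ is generically non-degenerate and
\begin{equation}\label{disc}
{\rm div}(\det Q)\leq\Phi.
\end{equation}

If the two isotropic lines of $Q$ are defined over $k=\m C(Z),$ let $\tau:T\to Z$ be the identity.
Otherwise they are conjugate over $k(\sqrt{-\det Q}),$ and we let $\tau:T\to Z$ be the canonical resolution
of the corresponding double covering. Its branch curve is contained in $\Phi.$
By Lemma \ref{tools} (ii), in both cases $(T,\tau^*H)$ satisfies (P) and $K_T$ is small.

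The isotropic lines define saturated invertible subsheaves
$$\mc O_T(-A_1),\ \mc O_T(-A_2)\subset\tau^*\mc W.$$
If $z_1,z_2$ denote local generators, $\lambda(z_1z_2)$ defines a non-zero section of $A_1+A_2-\tau^*L.$
Let $\Theta$ be its divisor. Then
\begin{equation}\label{sum}
A_1+A_2\equiv\tau^*L+\Theta,\qquad 0\leq\Theta\leq\tau^*\Phi'.
\end{equation}
To see the upper bound, work in the local ring of a curve of $T$ and write $Q=\kappa\ell_1\ell_2,$
with $\ell_1,\ell_2$ primitive linear forms. By Gauss's Lemma $\kappa$ is regular. Put $\nu=\det(\ell_1,\ell_2).$
Up to units, $\lambda(z_1z_2)=\kappa\nu^2$ and $\det Q=\kappa^2\nu^2.$ Now use (\ref{disc}) and (\ref{Phi}).\\

\noindent{\bf Step 4}\\
We show that
\begin{equation}\label{cubic}
\lambda(z_1^3)=\lambda(z_2^3)=0.
\end{equation}
By symmetry, it suffices to exclude $\lambda(z_1^3)\neq 0.$ In that case $3A_1-\tau^*L$ is effective.
Define $A$ by $\tau^*H-A_2\equiv K_T+A.$ From (\ref{sum}),
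$$A\equiv A_1-\Theta+\tau^*K-K_T.$$
The class $s=\frac23\tau^*K-K_T-\tau^*\Phi'$ is small, and
$$A-\frac13\tau^*H-s=\Bigl(A_1-\frac13\tau^*L\Bigr)+(\tau^*\Phi'-\Theta)$$
is pseudo-effective. By Lemma \ref{tools} (iii), $h^0(T,\tau^*H-A_2)>0.$

So $\tau^*(\mc W(H))$ has a non-zero section lying on the second isotropic line.
If $T\neq Z,$ the conjugate section lies on the first line, and their sum is a non-zero section of $\mc W(H).$
In both cases $H^0(Z,\mc W(H))\neq 0.$ But $\mc O_Z\oplus\mc W\subset\mc A,$ and
$H^0(Z,\mc A(H))=H^0(Z,H)$ by (\ref{complete}). This contradiction proves (\ref{cubic}).\\

\noindent{\bf Step 5}\\
Let $k'=\m C(T)$ and consider the \'etale $k'$-algebra $\mathbf A=\m C(S)\otimes_kk',$ of dimension $4.$
It has no factor equal to $k',$ because $\m C(S)$ does not embed in $k'$ over $k.$
We regard $z_1,z_2$ as elements of $\mathbf A.$ If $T\neq Z,$ we choose $z_2=\sigma z_1,$
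where $\sigma$ is the conjugation of $k'$ over $k.$

The plane $\langle 1,z_i\rangle$ is totally isotropic for the non-degenerate form $\lambda(zw),$ so it is its own orthogonal.
By (\ref{cubic}), $z_i^2$ is orthogonal to it. Hence $z_i^2=f_i+b_iz_i$ with $f_i,b_i\in k'.$
Each of the two eigenvalues of multiplication by $z_i$ has multiplicity $2,$ since $\mathbf A$ has no factor $k'.$
Then $0=\Tr z_i=2b_i,$ and so
$$z_1^2=f_1,\qquad z_2^2=f_2,\qquad f_1f_2\neq 0.$$
As $\lambda(z_1z_2)\neq 0,$ the elements $1,z_1,z_2,z_1z_2$ form a basis of $\mathbf A.$
This basis is orthogonal for the trace form, and $\lambda$ vanishes on its first three elements. It follows that
\begin{equation}\label{forms}
\text{every holomorphic $2$-form on $S$ is $z_1z_2$ times a rational $2$-form on $T.$}
\end{equation}
Recall that a rational $2$-form on a smooth surface is holomorphic if and only if its pullback
under a dominant rational map from a smooth surface is holomorphic.

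Suppose $T=Z.$ Then $\m C(S)=k(z_1,z_2).$ Let $Y_i$ be a smooth surface with function field $k(z_i).$
A holomorphic $2$-form on $Y_i$ can be written as $\alpha+z_i\beta,$ with $\alpha,\beta$ rational forms on $Z,$
so it is zero by (\ref{forms}). Thus $\phi$ is of type (a).

Suppose $T\neq Z,$ so that $f_2=\sigma f_1.$ We check that $\mathbf A$ is a field.
If one of $f_1,f_2$ were a square in $k',$ both would be, and $\mathbf A$ would split completely.
If $f_1f_2$ were a square, $\mathbf A$ would not be a field, so $k'$ would embed in $\m C(S).$
The resulting projection $\mathbf A\to\m C(S)$ would send $z_1z_2$ into $k'.$ By (\ref{forms}) this would give
$p_g(T)=p_g(S),$ whereas $p_g(T)=o(h)$ by Lemma \ref{invariants}.

So $\mathbf A$ is biquadratic over $k',$ and $\m C(S)=\mathbf A^\sigma.$ Let $Y$ be a smooth surface with function field $k'(z_1).$
If $z_1\alpha$ is an anti-invariant holomorphic $2$-form on $Y,$ then $z_1\alpha+z_2\,\sigma(\alpha)$
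is a holomorphic $2$-form on $S,$ and $\alpha=0$ by (\ref{forms}). Hence $p_g(Y)=p_g(T),$ and $\phi$ is of type (b).\\

\noindent{\bf Step 6}\\
We now drop the assumption made in Step 2.

Suppose that $\phi$ is standard. Let $z_1,z_2$ be the two square roots in (a) or (b), and let $\iota$ change the sign of both.
In case (b), $\iota$ commutes with $\sigma$ and does not fix $z_1+z_2.$ So in both cases it induces an involution of $S,$
which is biregular because $S$ is minimal. The conditions on $p_g$ say that the biquadratic covering has no holomorphic
$2$-form in the eigenspaces of $z_1$ and $z_2.$ Hence $\iota$ acts trivially on $H^0(S,K_S).$

Finally, suppose that an involution $\iota$ acts trivially on $H^0(S,K_S).$ Let $B$ be its fixed curve, possibly empty,
and write $\chi=\chi(\mc O_S).$ Choose an $\iota$-invariant K\"ahler class, and let $H^2(S,\m R)=H^+\oplus H^-$
be the corresponding decomposition into a positive and a negative definite subspace. Then $\iota$ is trivial on $H^+.$
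By the Signature Theorem for involutions \cite[\S 6]{AS},
$$B^2={\rm tr}(\iota|H^+)-{\rm tr}(\iota|H^-)\geq\dim H^+-\dim H^-=K_S^2-8\chi.$$
Invariant $2$-forms vanish along $B,$ so $\mu^*B\leq D.$ Put $x=MD$ and $y=K_S^2-8\chi\leq\chi.$
The Hodge Index Theorem gives $y\leq B^2\leq x^2/M^2.$ By (\ref{defect}) and (\ref{lower}),
$M^2\geq(8-o(1))\chi$ and $0\leq x\leq y+o(\chi).$ Therefore, whenever $y>0,$
$$y\leq\frac{(y+o(\chi))^2}{(8-o(1))\chi}\leq\frac y8+o(\chi).$$
So $y\leq o(\chi).$ This completes the proof of Theorem \ref{main}.

\section{The examples}

Both standard types occur under the hypotheses of Theorem \ref{main}.
Let $C$ be a general hyperelliptic curve of large genus $g.$

The canonical map of $C\times C$ is the bidouble covering of $\m P^1\times\m P^1.$ It is of type (a), with
$Y_1=C\times\m P^1$ and $Y_2=\m P^1\times C,$ and $K^2=8\chi.$ Every curve on this surface dominates a factor,
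so it has genus at least $g.$

The canonical map of the symmetric square $C^{(2)}$ is the map to $(\m P^1)^{(2)}=\m P^2,$ followed by the embedding
by $\mc O_{\m P^2}(g-2).$ It is of type (b), with $T=\m P^1\times\m P^1$ and $Y=C\times\m P^1,$ and $K^2=8\chi-(g-1).$
The Jacobian of $C$ is simple, so every moving curve on $C^{(2)}$ has genus at least $g.$

\begin{proof}[Proof of Theorem \ref{slopes}]
Let $F$ be the genus $3$ curve
$$y^2=x^8+ax^6+bx^4+ax^2+1,$$
with $a,b$ general. The group $G=\m Z_2^2$ acts on $F$ by
$$\sigma_1(x,y)=(-x,-y),\qquad\sigma_2(x,y)=(1/x,-y/x^4).$$
Put $\eta_i=x^i\,dx/y.$ Then $\sigma_1^*\eta_i=(-1)^i\eta_i$ and $\sigma_2^*\eta_i=\eta_{2-i}.$
So $\eta_0+\eta_2$ is invariant, while $\eta_1$ and $\eta_0-\eta_2$ have characters $(-,+)$ and $(+,-).$

For integers $m,n\geq 2,$ take general polynomials $P_1,P_2,P_3$ in $t,$ of degrees $2m,2m,2n.$
Let $C\to\m P^1$ be the smooth $G$-covering given by
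$$u^2=P_1P_3,\qquad v^2=P_2P_3,$$
where $\sigma_1$ changes the sign of $u$ and $\sigma_2$ changes the sign of $v.$ We have $2g(C)-2=8m+4n-8.$

The diagonal action of $G$ on $F\times C$ is free outside a finite set, and the quotient has only nodes.
So its minimal resolution $S$ is minimal of general type, and $K_S^2=K_{F\times C}^2/4.$
A basis of the invariant $2$-forms is
$$\eta_1\wedge\frac{t^i\,dt}{u},\qquad(\eta_0-\eta_2)\wedge\frac{t^i\,dt}{v},\qquad 0\leq i\leq m+n-2.$$
Hence
$$q(S)=1,\qquad\chi(\mc O_S)=p_g(S)=2(m+n-1),\qquad K_S^2=8(2m+n-2).$$

The function field of the canonical image is generated by $t$ and $(1-x^2)u/(xv).$
A general fibre of $t:S\to\m P^1$ is isomorphic to $F,$ and the second function restricts on it to a constant multiple
of $(1-x^2)/x,$ which has degree $4.$ Thus $d=4.$ If $m+n\to\infty$ and $m/(m+n)\to\theta\in[0,1],$ then
$K_S^2/\chi(\mc O_S)\to 4+4\theta.$
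\end{proof}

\end{document}
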